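\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Os}{O_{*}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title[Rational normal forms by Cauchy estimates]{A short proof of the
rational normal form theorem for nonlinear Schr\"odinger equations}
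\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlinear Schr\"odinger equations with a nonzero cubic term, and the
Schr\"odinger--Poisson equation, on the circle. Bernier, Faou and Gr\'ebert
proved that on large open sets of small smooth functions these equations are
conjugate to integrable ones, up to a remainder of arbitrarily high order. We
give a short self-contained proof of this theorem and of its dynamical and
probabilistic complements, for both equations at once. The combinatorics of
rational fractions is replaced by one norm on vector fields, Cauchy's
inequality, and the identity $\{I_a,F\}=ik_aF$ for a Hamiltonian $F$ of
harmonic $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stability, over long times, of small solutions
of resonant Hamiltonian equations on the circle $\T=\R/2\pi\Z$. For many
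semilinear equations with non-resonant linear frequencies, Birkhoff normal forms
show that a solution of size $\eps$ in a high Sobolev norm keeps this size for a
time $\eps^{-r}$, with $r$ arbitrary \cite{BG06}. Non-resonance is usually
obtained by tuning an external parameter. This is not possible for
\begin{equation}\tag{NLS}\label{nls}
iu_t=-u_{xx}+\varphi(|u|^2)u,\qquad x\in\T,
\end{equation}
where $\varphi$ is real analytic near $0$ and $\kappa:=\varphi'(0)\neq0$, nor
for the Schr\"odinger--Poisson equation
\begin{equation}\tag{NLSP}\label{nlsp}
iu_t=-u_{xx}+(V\star|u|^2)u,\qquad x\in\T,
\end{equation}
where $V\star$ is the Fourier multiplier with symbol $\hat V_a=a^{-2}$ for
$a\ne0$ and $\hat V_0=0$.

Kuksin and P\"oschel \cite{KP96} showed that the cubic term allows the
amplitudes of the solution to serve as parameters. Bourgain \cite{Bou00} used
this to prove the long time stability of most small solutions of \eqref{nls},
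with a change of variables that depends on the initial datum. Bernier, Faou and
Gr\'ebert \cite{BFG} then found a single change of variables, defined on a large
open set, which makes the Hamiltonian integrable up to any given order. Their
small denominators are functions of the actions, so their normal form is
rational.

The hard part of \cite{BFG} is to show that the derivatives lost in the
denominators of a fraction are always recovered in its numerator. This is
encoded in a class of fractions defined by seven conditions, with four
subclasses, whose stability under Poisson brackets is proved by a long case
analysis. The closest later work is that of Liu and Xiang \cite{LX}. In order to
reach Gevrey spaces, they replace the conditions on the derivatives by two
inequalities between products of weights, which are again propagated fraction by
fraction. Bernier, Camps, Gr\'ebert and Wang \cite{BCGW} simplify the
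construction by a reduction to finite dimension, but they treat only
\eqref{nlsp}, where this loss of derivatives is absent. For other developments,
see \cite{BG21} on the generalized KdV and Benjamin--Ono equations, \cite{BC} on
flat tori, and \cite{BP} on full dimensional invariant tori.

We prove the four main theorems of \cite{BFG} without ever comparing the indices
of a numerator with those of a denominator. The proof rests on two points.

\smallskip
$\bullet$ {\bf One norm for all Hamiltonians} (Section \ref{sec:norm}). We bound
vector fields on a complex non-resonant domain. Poisson brackets are then
estimated by Cauchy's inequality, whatever the form of the Hamiltonians.

$\bullet$ {\bf The lost derivatives are recovered automatically} (Lemma
\ref{lem:homo}). If a Hamiltonian oscillates with the angle of the mode $a$, a
bound on its vector field forces the function itself to be smaller by a factor
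$\jap a^{-2s}$. This is exactly the factor needed in the homological equation.

\smallskip
The rest of the strategy is borrowed. From \cite{BFG} come the order of the
normal form steps, the use of the sextic terms in the small denominators, the
shape of the non-resonance condition, and the substance of Lemmas \ref{lem:res},
\ref{lem:Z}, \ref{lem:Omega} and \ref{lem:W}. The smallness of monomials with
three high modes is classical \cite{Bou00,BG06}, and the $\ell^1$ setting for
polynomials is that of \cite{FG}. All the facts we need are proved again below.
Weighted norms of vector fields on complex domains are a standard tool of
averaging and KAM theory, see \cite{Fas90,Pos96}. A vector field norm for
rational normal forms has also been announced, for non-local nonlinearities, in
a preprint of Yu and Li \cite{YL}; we cite it from memory and do not use it.

\section{Results and outline of the proof}

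\subsection{Main results}

We identify a function $u=\sum_{a\in\Z}u_ae^{iax}$ with its Fourier
coefficients, and work in the space $\ell^1_s$ with norm
$\|u\|_s=\sum_a\jap a^s|u_a|$, where $\jap a=(1+a^2)^{1/2}$. Its open balls are
denoted by $B_s(\cdot,\cdot)$. The actions are $I_a=|u_a|^2$. Both equations
read $i\dot u_a=\partial H/\partial\bar u_a$, where $H$ is respectively
\[
\frac1{2\pi}\int_\T\big(|u_x|^2+g(|u|^2)\big)\dd x
\qquad\text{or}\qquad
\frac1{2\pi}\int_\T\big(|u_x|^2+\tfrac12(V\star|u|^2)|u|^2\big)\dd x,
\]
with $g(t)=\int_0^t\varphi$. We fix an integer $r\ge2$ and a real number
\[
s\ge s_0(r):=7200\,(4r+6)^2 .
\]
The four theorems below hold for $0<\eps<\eps_0$, where $\eps_0>0$ depends only
on $r$, $s$ and the equation.

\begin{theorem}[Normal form, both equations]\label{thm:nf}
There are open sets $\Cc_\eps,\Oc_\eps\subset B_s(0,2\eps)$ and an analytic
canonical bijection $\tau:\Cc_\eps\to\Oc_\eps$ such that
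\[
H\circ\tau=Z(I)+R,
\]
where $Z$ is an analytic function of the actions and, for all $u\in\Cc_\eps$,
\[
\|\tau(u)-u\|_s\le\eps^{3/2},\qquad \|X_R(u)\|_s\le\eps^{2r+4}.
\]
Here $X_R$ is the Hamiltonian vector field of $R$.
\end{theorem}

\begin{theorem}[Dynamics, both equations]\label{thm:dyn}
There is an open set $\Vc_\eps\subset\Oc_\eps$, invariant under the rotations
$(u_a)\mapsto(e^{i\alpha_a}u_a)$, $\alpha\in\R^\Z$, with the following property.
If $\dist_s(u(0),\Vc_\eps)\le\eps^{3/2}$, then for $|t|\le\eps^{-2r-2}$ the
solution $u(t)$ exists, belongs to $\Oc_\eps$, and satisfies
\begin{equation}\label{actions}
\sup_{a}\,\jap a^{2s}\big||u_a(t)|^2-|u_a(0)|^2\big|\le2\eps^{5/2}.
\end{equation}
Moreover there is a full dimensional torus $\mathcal T_0\subset\ell^1_s$ such
that, for the same times,
\begin{equation}\label{torus}
\dist_s(u(t),\mathcal T_0)\le2(1+|t|)\,\eps^{2r+4}.
\end{equation}
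\end{theorem}

In particular the distance in \eqref{torus} is at most $\eps^{r_1}$ for
$|t|\le\eps^{-r_2}$, whenever $r_1,r_2\ge0$ and $r_1+r_2=2r+2$.

These statements have content only because $\Vc_\eps$ is large. To express this,
take independent random variables $J_a\in(0,\jap a^{-2s-4})$ and set
\[
u^0_\eps=c_0\,\eps\sum_{a\in\Z}\sqrt{J_a}\,e^{iax},\qquad
c_0=\frac{\tanh\pi}{2\pi}.
\]
Since $\sum_a\jap a^{-2}=\pi\coth\pi$, we have $\|u^0_\eps\|_s<\eps/2$.

\begin{theorem}[Genericity for \eqref{nls}]\label{thm:nls}
Suppose that each $J_a^2$ is uniformly distributed in $(0,\jap a^{-4s-8})$. Then
\[
\Pb(u^0_\eps\in\Vc_\eps)\ge1-\eps^{1/3}.
\]
If $(x_j)_{j\ge0}$ is a sequence of uniform variables in $(0,1)$, independent of
$J$, and $\eps^{(j)}=\eps2^{-j-x_j}$, then
\[
\Pb\Big(\Pb\big(\forall j,\ u^0_{\eps^{(j)}}\in\Vc_{\eps^{(j)}}\ \big|\ J\big)
\ge1-\eps^{1/6}\Big)\ge1-\eps^{1/6}.
\]
\end{theorem}

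\begin{theorem}[Genericity for \eqref{nlsp}]\label{thm:nlsp}
Suppose that each $J_a$ is uniformly distributed in $(0,\jap a^{-2s-4})$. Then,
outside an event of probability at most $\eps^{1/3}$, we have
$u^0_{\eps'}\in\Vc_{\eps'}$ for all $0<\eps'\le\eps$.
\end{theorem}

These are Theorems 2.1--2.4 of \cite{BFG}, with the same order $s_0=O(r^2)$ and
the same probabilities. The remainder $\eps^{2r+1}$ and the time $\eps^{-2r+1}$
of \cite{BFG} have been improved by three powers of $\eps$, only so that
\eqref{torus} covers the whole range of $r_2$.

\subsection{Outline of the proof}

A polynomial normal form and a truncation bring $H$ to the form
\[
Z_2(I)+Z_4(I)+Z_6(I)+Y+K_8+K_{10}+\cdots,
\]
where the subscripts are degrees, $Y$ is sextic, and only the angles of the
modes $|a|\le N$ appear. Here $N$ is a very small negative power of $\eps$. A
term $F$ that depends on the angles like $e^{ik\cdot\alpha}$ is removed by the
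flow of $iF/\Omega_k$, where $\Omega_k=k\cdot\partial_I(Z_4+Z_6)$. For
\eqref{nls}, outside an event of probability roughly $\gamma$,
\[
|\Omega_k|\gtrsim\delta_k=\gamma\eps^2(w_k+\eps^2),\qquad
w_k=\max_{k_a\ne0}\jap a^{-2s}.
\]
The difficulty lies in the last term of
\[
X_{F/\Omega_k}=\frac{X_F}{\Omega_k}-\frac{F\,X_{\Omega_k}}{\Omega_k^2}.
\]
The field $X_{\Omega_k}$ has size $\eps$ and $\Omega_k^2$ may be smaller than
$\eps^8$. So for $F$ of degree $8$ the bound $|F|\lesssim\eps^8$ does not make
this term small compared with $\eps$. But $ik_aF=\{I_a,F\}$ is the speed of the
action $I_a$ along the flow of $F$, and therefore
$|F|\lesssim\eps\,w_k\|X_F\|_s$. The factor $w_k$ pays for one of the two
denominators. This uses nothing about the way $F$ was produced, so the only
things to propagate through the iteration are a norm and a bound on the length
of $k$.

\section{Setting}

\subsection{Hamiltonian formalism}

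Let $E=\ell^1_s\times\ell^1_s$, with elements $z=(\xi,\eta)$ and norm
$\|z\|_s=\max(\|\xi\|_s,\|\eta\|_s)$. We identify $u$ with the \emph{real point}
$(u,\bar u)$, and we call a function \emph{real} if it is real at real points.
The actions extend as $I_a=\xi_a\eta_a$. Sequences of actions are measured by
$|A|_s=\sup_a\jap a^{2s}|A_a|$.

The symplectic form is $\omega=i\sum_a\dd\xi_a\wedge\dd\eta_a$, and
$X_F=(-i\partial_\eta F,i\partial_\xi F)$, so that $\dd F=\omega(X_F,\cdot)$. A
holomorphic function $F$ on an open subset of $E$ is \emph{regular} if $X_F$ is
holomorphic with values in $E$. Its local flow $\Phi^t_F$ is then holomorphic
and symplectic. It preserves real points if $F$ and $t$ are real.

For $G$ regular and $f$ holomorphic with values in a Banach space, put
$\{f,G\}=\dd f(X_G)$. If $F$ and $G$ are regular, so is $\{F,G\}$, with vector
field $\dd X_F(X_G)-\dd X_G(X_F)$. Hence
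\begin{equation}\label{jacobi}
\{f,\{F,G\}\}=\{\{f,F\},G\}-\{\{f,G\},F\}.
\end{equation}

\subsection{Polynomials and their harmonics}

Let $\Ps_m$ be the space of polynomials
\begin{equation}\label{poly}
P=\sum_{a_1+\dots+a_m=b_1+\dots+b_m}c_{\mathbf a,\mathbf b}\;
\xi_{a_1}\cdots\xi_{a_m}\eta_{b_1}\cdots\eta_{b_m}
\end{equation}
with bounded coefficients, and let $\Ps=\bigoplus_{m\ge0}\Ps_m$. Clearly
$\Ps_m\Ps_{m'}\subset\Ps_{m+m'}$. Also $\{\Ps_m,\Ps_{m'}\}\subset\Ps_{m+m'-1}$,
because any index of a monomial, in particular the one contracted in a bracket,
is determined by the others. For a given monomial, let
$\mu_1\ge\dots\ge\mu_{2m}$ be the numbers $\jap{a_i},\jap{b_i}$ in decreasing
order.

\begin{lemma}\label{lem:poly}
For $m\ge1$, the polynomial \eqref{poly} is regular on $E$, and
\[
\|X_P(z)\|_s\le(2m)^{s+1}\,\|z\|_s^{2m-1}\,
\sup_{\mathbf a,\mathbf b}
\frac{|c_{\mathbf a,\mathbf b}|}{(\mu_3\cdots\mu_{2m})^s}.
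\]
\end{lemma}

\begin{proof}
The relation between the indices gives $\mu_1\le2m\mu_2$. So every index $a$ of
a monomial satisfies $\jap a^2\le2m\mu_1\mu_2$, that is,
$\jap a\le2m(\mu_3\cdots\mu_{2m})^{-1}\prod_{a'}\jap{a'}$, where $a'$ runs over
the other $2m-1$ indices. Apply this to the index of the differentiated factor,
and sum over the other indices, which determine it.
\end{proof}

The \emph{harmonic} of a monomial in \eqref{poly} is the integer sequence
$k=\sum_i(e_{a_i}-e_{b_i})$, where $(e_a)$ is the canonical basis. It satisfies
$\sum_ak_a=0$ and $|k|:=\sum_a|k_a|\le2m$. We write $[P]_k$ for the part of $P$
of harmonic $k$. Thus $[P]_0$ is a polynomial in the actions. Harmonics add
under products and brackets. If $P$ is real, then $[P]_{-k}=\overline{[P]_k}$ at
real points. Finally
\begin{equation}\label{key}
\{I_a,[P]_k\}=ik_a[P]_k.
\end{equation}
A monomial is \emph{resonant} if the integer $\Delta_k=\sum_aa^2k_a$ vanishes.

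\begin{lemma}\label{lem:res}
If a resonant monomial of degree $2m$ has harmonic $k\ne0$, then $|k|\ge6$, and
$|a|\le2m\mu_3^2$ for all $a\in\supp k$.
\end{lemma}

\begin{proof}
Deleting a factor $\xi_a\eta_a$ preserves $k$ and does not increase $m$ or
$\mu_3$. So we may assume that $a_i\ne b_j$ for all $i,j$, and then $|k|=2m$. If
$m\le2$, the relations $\sum a_i=\sum b_i$ and $\sum a_i^2=\sum b_i^2$ force
$\{a_i\}=\{b_i\}$. Hence $m\ge3$.

Let $a,a'$ be the two indices of largest modulus, with $|a|\ge|a'|$. If they are
on the same side of these relations, then $a^2\le m\mu_3^2$. Otherwise
$1\le|a-a'|\le2m\mu_3$ and $|a+a'|\le|a^2-a'^2|\le2m\mu_3^2$. In both cases
$|a|\le2m\mu_3^2$.
\end{proof}

Near the origin, $H=Z_2+\sum_{m\ge2}P_{2m}$ with real $P_{2m}\in\Ps_m$. For
\eqref{nls}, $Z_2=\sum_a(a^2+\varphi(0))I_a$, and all the coefficients of
$P_{2m}$ equal $\varphi^{(m-1)}(0)/m!$, which grows at most geometrically. For
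\eqref{nlsp}, $Z_2=\sum_aa^2I_a$, the coefficients of $P_4$ are
$\frac12\hat V_{a_1-b_1}$, and $P_{2m}=0$ for $m\ge3$. The function $Z_2$ is
holomorphic on $E$, though not regular, and $\{Z_2,[P]_k\}=i\Delta_k[P]_k$.

\section{Non-resonance conditions}

We fix the parameters once and for all:
\begin{equation}\label{param}
\begin{gathered}
n=4r+6,\qquad M=12n,\qquad \gamma=\eps^{0.35},\qquad L=\eps^{-0.01},\\
N=L^{1/(3M)},\qquad \theta=L^2\eps^2\gamma^{-4}=\eps^{0.58}.
\end{gathered}
\end{equation}
Each normal form step will gain a factor $\theta$, and we stop at $\theta^n$.
The assumption $s\ge s_0=600Mn$ means that $N^{-s/2}\le\eps^n$.

From now on, positive constants $C,c$ may depend on $r$, $s$, the equation and
the numbers $\sigma,\sigma'$ below, but never on $\eps$ or $k$. We always assume
that $\eps$ is small enough in terms of the same data.

\subsection{The small denominators}

By Lemma \ref{lem:res}, the resonant part of $P_4$ is $[P_4]_0$. So we may
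define the following real elements of $\Ps$:
\[
Z_4=[P_4]_0,\quad Q=P_4-Z_4,\quad
\chi_4=\sum_{\Delta_k\ne0}\frac{i[P_4]_k}{\Delta_k},\quad
Z_6=\big[P_6+\tfrac12\{Q,\chi_4\}\big]_0 .
\]

\begin{lemma}\label{lem:Z}
For \eqref{nlsp}, $Z_4=\frac12\sum_{a\ne b}(a-b)^{-2}I_aI_b$. For \eqref{nls},
with $S_p=\sum_aI_a^p$,
\[
Z_4=\kappa S_1^2-\frac\kappa2S_2,\qquad
Z_6=\frac{\varphi''(0)}6\big(6S_1^3-9S_1S_2+4S_3\big)
-\frac{\kappa^2}2\sum_{a\ne b}\frac{I_aI_b^2}{(a-b)^2}.
\]
\end{lemma}

\begin{proof}
One gets $[P_4]_0$ and $[P_6]_0$ by keeping the terms in which $\mathbf b$ is a
rearrangement of $\mathbf a$. This gives everything except the last sum.

For \eqref{nls}, $Q=\frac\kappa2\sum^*\xi_a\xi_b\eta_c\eta_d$, where $\sum^*$
runs over $a+b=c+d$ with $a\notin\{c,d\}$. For this monomial,
$\Delta_k=a^2+b^2-c^2-d^2=2(a-c)(a-d)$. To reach the harmonic $0$, a monomial of
$\chi_4$ must be paired with its conjugate, which occurs
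$\nu=(2-\mathbf 1_{a=b})(2-\mathbf 1_{c=d})$ times in $Q$. Therefore
\[
\tfrac12[\{Q,\chi_4\}]_0=-\frac{\kappa^2}{8}\sum\nolimits^*\nu\,
\frac{(\partial_{I_a}+\partial_{I_b}-\partial_{I_c}-\partial_{I_d})
(I_aI_bI_cI_d)}{a^2+b^2-c^2-d^2}.
\]
By symmetry the four derivatives contribute equally, and
$\nu\,\partial_{I_b}(I_aI_bI_cI_d)=2(2-\mathbf 1_{c=d})I_aI_cI_d$. We obtain
\[
\tfrac12[\{Q,\chi_4\}]_0=-\frac{\kappa^2}2\sum_{a\notin\{c,d\}}
(2-\mathbf 1_{c=d})\frac{I_aI_cI_d}{(a-c)(a-d)}.
\]
The terms with $c\ne d$ cancel, since
$\frac1{(a-c)(a-d)}+\frac1{(c-a)(c-d)}+\frac1{(d-a)(d-c)}=0$.
\end{proof}

Let $\Lambda$ be the group of integer sequences $k$ supported in $[-N,N]$ with
$\sum_ak_a=0$ and $\Delta_k=0$, and let $\Kc=\{k\in\Lambda:0<|k|\le M\}$. Every
$k\in\Kc$ is a sum of $M$ vectors taken among $0$ and the $\pm e_a$, $|a|\le N$.
Hence
\begin{equation}\label{count}
\#\Kc\le(4N+3)^M\le L.
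\end{equation}
For $k\in\Kc$ we set
\[
\Omega_k=\sum_ak_a\,\partial_{I_a}(Z_4+Z_6),\qquad
W_k(b)=\sum_{a\ne b}\frac{k_a}{(a-b)^2},
\]
and we define a weight $w_k$ and a principal part $\widetilde\Omega_k$ by
\begin{align*}
w_k&=\max_{a\in\supp k}\jap a^{-2s},&
\widetilde\Omega_k&=-\kappa\sum_ak_aI_a
-\frac{\kappa^2}2\sum_{b\notin\supp k}W_k(b)I_b^2&&\text{for \eqref{nls}},\\
w_k&=1,&\widetilde\Omega_k&=\sum_bW_k(b)I_b&&\text{for \eqref{nlsp}}.
\end{align*}

\begin{lemma}\label{lem:Omega}
For $k\in\Kc$, $\|z\|_s\le1$ and any sequence $A$ with $|A|_s<\infty$,
\begin{align}
|\Omega_k-\widetilde\Omega_k|&\le Cw_k\|z\|_s^4,\label{Om1}\\
\Big|\sum_aA_a\,\partial_{I_a}\Omega_k\Big|&\le C(w_k+\|z\|_s^2)\,|A|_s,
\label{Om2}\\
\|X_{\Omega_k}\|_s&\le C\|z\|_s.\label{Om3}
\end{align}
\end{lemma}

\begin{proof}
The function $\Omega_k$ is the sum of a linear and a quadratic form in $I$, with
coefficients bounded uniformly in $k$. So Lemma \ref{lem:poly} gives
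\eqref{Om3}. Note that $\sum_a|I_a|\le\|z\|_s^2$ and $\sum_a|A_a|\le C|A|_s$,
and that $|I_a|\le w_k\|z\|_s^2$ and $|A_a|\le w_k|A|_s$ for $a\in\supp k$.

Now use Lemma \ref{lem:Z} and $\sum_ak_a\partial_{I_a}S_1=0$. The linear part of
$\Omega_k$ is that of $\widetilde\Omega_k$. This gives \eqref{Om2}, and also
\eqref{Om1} for \eqref{nlsp}. For \eqref{nls}, every monomial of the quadratic
form $\Omega_k-\widetilde\Omega_k$ contains a factor $I_a$ with $a\in\supp k$,
and \eqref{Om1} follows.
\end{proof}

\subsection{The non-resonant domains}

\begin{definition}
Let $\delta_k=\gamma\eps^2(w_k+\eps^2)$. For $\sigma>0$, let
\[
D_\sigma=\big\{z\in E:\ \|z\|_s<\sigma\eps\ \text{ and }\
|\Omega_k(z)|>\delta_k/\sigma\ \text{ for all }k\in\Kc\big\}.
\]
The sets $\Cc_\eps$ and $\Vc_\eps$ consist of the real points of $D_1$ and of
$D_{1/2}$ respectively.
\end{definition}

The sets $D_\sigma$ are open and invariant under the rotations
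$(\xi_a,\eta_a)\mapsto(e^{i\alpha_a}\xi_a,e^{-i\alpha_a}\eta_a)$, and
$\overline{D_\sigma}\subset D_{\sigma'}$ for $\sigma<\sigma'$. They leave room
of order $\eps$ for $z$, but only of order $\gamma\eps^2$ for the actions.
Accordingly we set
\[
\Psi(z)=\Big(\frac z\eps,\frac{I(z)}{\gamma\eps^2}\Big),\qquad
\|(z,A)\|=\max(\|z\|_s,|A|_s).
\]
For $\|z\|_s\le\sigma\eps$ and $X\in E$ we have
\begin{equation}\label{dPsi}
\|\dd\Psi(z)X\|\le C(\gamma\eps)^{-1}\|X\|_s.
\end{equation}

\begin{lemma}\label{lem:path}
Let $\sigma<\sigma'$. There is $c>0$ such that:
\begin{enumerate}
\item[(i)] a $C^1$ path in $E$ which starts in $D_\sigma$, and whose image under
$\Psi$ has length at most $c$, stays in $D_{\sigma'}$;
\item[(ii)] every ball of radius $c\gamma\eps$ centered in $D_\sigma$ lies in
$D_{\sigma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along such a path, $\|z\|_s<(\sigma+c)\eps\le\sigma'\eps$ if
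$c\le\sigma'-\sigma$. By \eqref{Om2}, $\Omega_k$ then varies by at most
$C(w_k+\eps^2)\,c\gamma\eps^2=Cc\,\delta_k$. So (i) holds if also
$Cc\le1/\sigma-1/\sigma'$. For (ii), apply (i) and \eqref{dPsi} to segments, and
decrease $c$.
\end{proof}

\section{Probability estimates}

\begin{lemma}\label{lem:W}
For every $k\in\Kc$ there is $b\in\{0,\dots,3M\}\setminus\supp k$ such that
$|W_k(b)|\ge(N+3M)^{-2M}$.
\end{lemma}

\begin{proof}
Write $\sum_ak_a(x-a)^{-2}=q(x)\prod_{a\in\supp k}(x-a)^{-2}$. The polynomial
$q$ has integer coefficients and degree at most $2M-2$. It is not zero, since
the left side has poles. So some $b\in\{0,\dots,3M\}$ is neither in $\supp k$
nor a root of $q$, and then $|q(b)|\ge1$.
\end{proof}

Since $\|u_\eps^0\|_s<\eps/2$ and $w_k\eps^4\le\eps\delta_k$, estimate
\eqref{Om1} shows that
\begin{equation}\label{bad}
u^0_\eps\notin\Vc_\eps\quad\Longrightarrow\quad
|\widetilde\Omega_k(c_0^2\eps^2J)|\le3\delta_k\ \text{ for some }k\in\Kc.
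\end{equation}
If $U,U'$ are independent real random variables and $U$ has a density bounded by
$B$, then Fubini's theorem gives, for $\beta\ne0$,
\begin{equation}\label{ball}
\Pb(|\beta U+U'|\le\delta)\le2B\delta/|\beta|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
Fix $k\in\Kc$. The terms of $\widetilde\Omega_k(c_0^2\eps^2J)$ are independent,
and we can apply \eqref{ball} in two ways. We can take $U=J_a$, with
$a\in\supp k$ of least modulus; its density is at most
$2\jap a^{2s+4}\le CN^4/w_k$. Or we can take $U=J_b^2$, with $b$ from Lemma
\ref{lem:W}; its density is at most $C$. Thus
\[
\Pb\big(|\widetilde\Omega_k(c_0^2\eps^2J)|\le3\delta_k\big)\le
C\delta_k\min\Big(\frac{N^4}{\eps^2w_k},\frac{N^{2M}}{\eps^4}\Big)
\le C\gamma N^{2M}.
\]
By \eqref{count} and \eqref{bad},
$\Pb(u^0_\eps\notin\Vc_\eps)\le C\gamma N^{3M}=C\eps^{0.34}$, which proves the
first claim. Conditioning on each $x_j$, we deduce
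\[
\Pb\big(\exists j,\ u^0_{\eps^{(j)}}\notin\Vc_{\eps^{(j)}}\big)
\le C\sum_{j\ge0}(\eps2^{-j})^{0.34}\le\eps^{1/3}.
\]
The second claim is Markov's inequality for the conditional probability of this
event given $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nlsp}]
As $\eps$ decreases, the set $\Kc=\Kc(\eps)$ grows and $\gamma=\gamma(\eps)$
decreases. So if $u^0_{\eps'}\notin\Vc_{\eps'}$ for some
$\eps'\in[\eps/2,\eps]$, then \eqref{bad} gives
\[
c_0^2\Big|\sum_bW_k(b)J_b\Big|\le6\gamma(\eps)\quad
\text{for some }k\in\Kc(\eps/2).
\]
By Lemma \ref{lem:W}, \eqref{ball} and \eqref{count}, this event has probability
at most $C\gamma N^{3M}=C\eps^{0.34}$. Replace $\eps$ by $\eps2^{-j}$ and sum
over $j\ge0$.
\end{proof}

From here on, the two equations need not be distinguished.

\section{A norm for rational Hamiltonians}\label{sec:norm}

\subsection{Definition of the norm}

\begin{definition}
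For $F$ regular on $D_\sigma$, let
\[
\Nc_\sigma(F)=\sup_{D_\sigma}\|\{\Psi,F\}\|
=\sup_{D_\sigma}\ \max\Big(\frac{\|X_F\|_s}{\eps},
\frac{|\{I,F\}|_s}{\gamma\eps^2}\Big).
\]
Let $F$ and $\rho>0$ depend on $\eps$. We write $F=\Os(\rho)$ if for every
$\sigma>0$ there is $C$ such that, for $\eps$ small enough depending on
$\sigma$, $F$ is regular on $D_\sigma$ and $\Nc_\sigma(F)\le C\rho$.
\end{definition}

Because $\sigma$ is arbitrary, we shall not have to keep track of shrinking
domains. By Lemma \ref{lem:poly} and \eqref{dPsi}, a polynomial \eqref{poly} of
fixed degree $2m$ satisfies
\begin{equation}\label{NP}
\Nc_\sigma(P)\le C\,\frac{\eps^{2m-2}}\gamma\,
\sup_{\mathbf a,\mathbf b}
\frac{|c_{\mathbf a,\mathbf b}|}{(\mu_3\cdots\mu_{2m})^s}.
\end{equation}

\subsection{Flows and Poisson brackets}

\begin{lemma}\label{lem:cauchy}
Let $\sigma<\sigma'$. There is $c>0$ such that, if $\Nc_{\sigma'}(G)\le\rho$,
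the flow $\Phi_G^t:D_\sigma\to D_{\sigma'}$ is defined for complex $|t|<c/\rho$,
and $\|\Psi\circ\Phi^t_G-\Psi\|\le|t|\rho$. Moreover, for every holomorphic map
$f$ from $D_{\sigma'}$ to a Banach space,
\begin{equation}\label{cauchy}
\sup_{D_\sigma}\|\{f,G\}\|\le c^{-1}\rho\,\sup_{D_{\sigma'}}\|f\|.
\end{equation}
Consequently,
\begin{equation}\label{bracket}
F=\Os(\rho),\quad G=\Os(\rho')\quad\Longrightarrow\quad\{F,G\}=\Os(\rho\rho').
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma''=(\sigma+\sigma')/2$, and take $c$ from Lemma \ref{lem:path} for
$\sigma<\sigma''$. For $z\in D_\sigma$ and $|t|<c/\rho$, solve $y'=tX_G(y)$,
$y(0)=z$, in $D_{\sigma'}$. On the part of $[0,1]$ where $y$ exists, $\Psi(y)$
has length at most $|t|\rho$, so $y$ stays in $D_{\sigma''}$. Since $X_G$ is
bounded and $\overline{D_{\sigma''}}\subset D_{\sigma'}$, the solution exists on
all of $[0,1]$. The point $\Phi_G^t(z)=y(1)$ depends holomorphically on $(t,z)$.

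Estimate \eqref{cauchy} is Cauchy's inequality at $t=0$ for
$t\mapsto f(\Phi^t_G(z))$. To get \eqref{bracket}, take $f=\Psi$ in
\eqref{jacobi} and apply \eqref{cauchy} to both terms on the right.
\end{proof}

Let $\chi=\Os(\theta)$ and $\sigma<\sigma'$. Since $\theta\to0$, the lemma shows
that for $|t|\le1$
\begin{equation}\label{flow}
\Phi^t_\chi(D_\sigma)\subset D_{\sigma'}\qquad\text{and}\qquad
\sup_{z\in D_\sigma}\|\Phi^t_\chi(z)-z\|_s\le C\theta\eps.
\end{equation}
We write $\ad_\chi F=\{F,\chi\}$.

\begin{lemma}\label{lem:lie}
Let $\chi=\Os(\theta)$.
\begin{enumerate}
\item[(i)] If $F=\Os(\rho)$, then $F\circ\Phi_\chi^t=\Os(\rho)$, uniformly for
$t\in[0,1]$.
\item[(ii)] If $F$ is holomorphic and $\ad_\chi F=\Os(1)$, then
\[
F\circ\Phi^1_\chi=\sum_{l=0}^n\frac1{l!}\ad_\chi^lF+\Os(\theta^n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Phi^t=\Phi^t_\chi$ is symplectic,
$X_{F\circ\Phi^t}=(\dd\Phi^{-t}(X_F))\circ\Phi^t$. Hence
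\[
\{\Psi,F\circ\Phi^t\}=
\big(\{\Psi,F\}+\{\Psi\circ\Phi^{-t}-\Psi,F\}\big)\circ\Phi^t.
\]
The map $\Psi\circ\Phi^{-t}-\Psi$ is bounded by $C\theta$ on each $D_\sigma$, so
(i) follows from \eqref{cauchy} and \eqref{flow}. In (ii), Taylor's formula
gives the remainder
$\frac1{n!}\int_0^1(1-t)^n(\ad_\chi^{n+1}F)\circ\Phi^t\,\dd t$, which is
$\Os(\theta^n)$ by \eqref{bracket} and (i).
\end{proof}

\subsection{The homological equation}

Let $\Pi=\prod_{k\in\Kc}\Omega_k$. We denote by $\Fs$ the space of quotients
$F=P/\Pi^p$, where $p\ge0$ is an integer and $P\in\Ps$ has all its harmonics in
$\Lambda$. No estimate on $P$ or $p$ is required. These functions are regular on
every $D_\sigma$ and commute with $Z_2$. The components $[F]_k=[P]_k/\Pi^p$ are
finite in number and satisfy \eqref{key}. By the Leibniz rule, $\Fs$ is stable
under Poisson brackets, and harmonics add.

The next lemma is the heart of the proof.

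\begin{lemma}\label{lem:homo}
Let $F\in\Fs$ be real, with harmonics in $\Kc\cup\{0\}$. Then
$\chi=\sum_{k\in\Kc}i[F]_k/\Omega_k$ is a real element of $\Fs$, and
\[
\{Z_2+Z_4+Z_6,\chi\}=[F]_0-F.
\]
Moreover $\Nc_\sigma([F]_k)\le\Nc_\sigma(F)$ for all $k$, and
\begin{equation}\label{homo}
\Nc_\sigma(\chi)\le CL\,\max_{k\in\Kc}\frac{\Nc_\sigma([F]_k)}{\delta_k}.
\end{equation}
\end{lemma}

\begin{proof}
The equation follows from \eqref{key}. The function $\chi$ is real because
$\Omega_k$ is real and $\Omega_{-k}=-\Omega_k$. The rotations are symplectic
isometries which preserve $I$ and $D_\sigma$, so they preserve $\Nc_\sigma$. As
$[F]_k$ is a Fourier coefficient of $F$ with respect to the rotations of the
modes $|a|\le N$, we get $\Nc_\sigma([F]_k)\le\Nc_\sigma(F)$.

Fix $k\in\Kc$, write $G=[F]_k$, and pick $a\in\supp k$. By \eqref{key} and the
definition of the norm, we have on $D_\sigma$
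\[
|G|\le|\{I_a,G\}|\le\gamma\eps^2\jap a^{-2s}\Nc_\sigma(G)
\le\delta_k\,\Nc_\sigma(G).
\]
Also $\Nc_\sigma(\Omega_k)\le C$, by \eqref{Om3} and $\{I,\Omega_k\}=0$. Since
$|\Omega_k|>\delta_k/\sigma$ on $D_\sigma$, the identity
\[
\Big\{\Psi,\frac G{\Omega_k}\Big\}
=\frac{\{\Psi,G\}}{\Omega_k}-\frac{G\,\{\Psi,\Omega_k\}}{\Omega_k^2}
\]
gives $\Nc_\sigma(G/\Omega_k)\le C\delta_k^{-1}\Nc_\sigma(G)$. It remains to sum
over $k$, using \eqref{count}.
\end{proof}

\section{Construction of the normal form}

We write $F\rightsquigarrow G$ if $F\circ\tau=G+\Os(\theta^n)$, where $\tau$ is
a composition of a fixed number (possibly zero) of maps $\Phi^1_\chi$ with
$\chi$ real and $\chi=\Os(\theta)$. By Lemma \ref{lem:lie}(i), this relation is
transitive. The usual normal form induction will be used twice, so we state it
separately.

\begin{lemma}\label{lem:iter}
Let $\As_j$, $j\ge1$, be real vector spaces of real Hamiltonians depending on
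$\eps$. Assume that the elements of $\As_j$ are $\Os(\theta^j)$ and that
$\{\As_j,\As_{j'}\}\subset\As_{j+j'}$. Let $h$ be holomorphic on $E$ and let
$\lambda=\lambda(\eps)\in(0,1]$. Assume that to each $F\in\As_j$ with $j<n$ are
associated $F^\natural,\chi\in\As_j$ such that
\[
\{h,\chi\}=\lambda(F^\natural-F).
\]
Then for any $F_j\in\As_j$ there are $G_j\in\As_j$ such that
\[
h+\lambda\sum_{j=1}^{n-1}F_j\ \rightsquigarrow\
h+\lambda\sum_{j=1}^{n-1}G_j^\natural .
\]
\end{lemma}

\begin{proof}
For $p=1,\dots,n-1$ in turn, compose with $\Phi^1_\chi$, where $\chi$ is
associated with the current $F_p$, and expand by Lemma \ref{lem:lie}(ii). The
term $\{h,\chi\}$ turns $F_p$ into $F_p^\natural$. The other new terms are
multiples of
\[
\ad_\chi^lh\in\lambda\As_{lp}\quad(l\ge2)\qquad\text{and}\qquad
\lambda\ad_\chi^lF_j\in\lambda\As_{j+lp}\quad(l\ge1).
\]
All these indices exceed $p$. Terms of index less than $n$ are added to
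$F_{p+1},\dots,F_{n-1}$, and the others are $\Os(\theta^n)$.
\end{proof}

\subsection{Resonant normal form and truncation}

Let $\As_j$ consist of the real elements of $\Ps_{j+1}$ that do not depend on
$\eps$. By \eqref{NP} they are $\Os(\eps^{2j}/\gamma)$, hence $\Os(\theta^j)$.
Likewise $\sum_{m>n}P_{2m}=\Os(\theta^n)$, by Lemma \ref{lem:poly} and
\eqref{dPsi}. We apply Lemma \ref{lem:iter} with
\[
h=Z_2,\qquad\lambda=1,\qquad F^\natural=\sum_{\Delta_k=0}[F]_k,\qquad
\chi=\sum_{\Delta_k\ne0}\frac{i[F]_k}{\Delta_k}.
\]
The coefficients of $\chi$ are bounded because $\Delta_k$ is an integer. The
first step uses $\chi_4$. It turns $P_4$ into $Z_4$, and $P_6$ into
$P_6+\{Z_4,\chi_4\}+\frac12\{Q,\chi_4\}$, whose component of harmonic $0$ is
$Z_6$. We obtain
\begin{equation}\label{birk}
H\ \rightsquigarrow\ Z_2+Z_4+Z_6+Y+\sum_{m=4}^nK_{2m},
\end{equation}
where $Y\in\Ps_3$ and $K_{2m}\in\Ps_m$ are real and resonant, and $[Y]_0=0$.

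By Lemma \ref{lem:res}, a monomial of $Y$ or $K_{2m}$ whose harmonic is not in
$\Lambda$ has $\mu_3^2>N/(2n)$. By \eqref{NP} the sum of these monomials is
$\Os(N^{-s/2})$, and $N^{-s/2}\le\eps^n\le\theta^n$. We discard them. Thus
\eqref{birk} holds with real polynomials $Y,K_{2m}\in\Fs$ whose coefficients are
bounded independently of $\eps$.

\subsection{Removal of the non-integrable sextic term}

From now on
\[
h=Z_2+Z_4+Z_6,\qquad\lambda=\gamma\eps^4/L,
\]
and $\Fs_j$ is the space of real $F\in\Fs$ such that $F=\Os(\theta^j)$ and all
the harmonics of $F$ satisfy $|k|\le12j$. By \eqref{bracket},
$\{\Fs_j,\Fs_{j'}\}\subset\Fs_{j+j'}$. For $m\ge4$ we have $2m\le12(m-3)$ and
\[
\eps^{2m-2}/\gamma=\lambda L\gamma^{-2}\eps^{2(m-3)}\le\lambda\theta^{m-3}.
\]
So \eqref{NP} gives $K_{2m}\in\lambda\Fs_{m-3}$.

The term $Y=\Os(\eps^4/\gamma)$ needs a step of its own. By Lemma \ref{lem:res}
its harmonics have $|k|=6$, so the six indices of any monomial of $[Y]_k$ lie in
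$\supp k$. Hence $(\mu_3\cdots\mu_6)^{-s}\le w_k$, and \eqref{NP} gives
$\Nc_\sigma([Y]_k)\le Cw_k\eps^4/\gamma$. Since $\delta_k\ge\gamma\eps^2w_k$,
Lemma \ref{lem:homo} and \eqref{bracket} provide $\chi$ with
\[
\{h,\chi\}=-Y,\qquad\chi=\Os(L\eps^2\gamma^{-2}),\qquad
\{Y,\chi\}=\Os(L\eps^6\gamma^{-3}).
\]
We have $L\eps^2\gamma^{-2}\le\theta$ and $L\eps^6\gamma^{-3}=\lambda\theta$.
Thus $\chi\in\Fs_1$ and $\{Y,\chi\}\in\lambda\Fs_1$.

Compose the right side of \eqref{birk} with $\Phi^1_\chi$ and expand by Lemma
\ref{lem:lie}(ii). The term $Y$ cancels with $\{h,\chi\}$. Apart from $h$ and
the remainder, we are left with a linear combination of the terms
\[
\ad_\chi^lY\in\lambda\Fs_l\quad(l\ge1)\qquad\text{and}\qquad
\ad_\chi^lK_{2m}\in\lambda\Fs_{m-3+l}\quad(l\ge0).
\]
Therefore
\begin{equation}\label{six}
H\ \rightsquigarrow\ h+\lambda\sum_{j=1}^{n-1}F_j,\qquad F_j\in\Fs_j.
\end{equation}

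\subsection{Proof of Theorem \ref{thm:nf}}

Let $F\in\Fs_j$ with $j<n$. Its harmonics lie in $\Kc\cup\{0\}$, because
$12j\le M$. Apply Lemma \ref{lem:homo} to $\lambda F$. Since
$\delta_k\ge\gamma\eps^4=\lambda L$, we find that $[F]_0\in\Fs_j$ and that there
is $\chi\in\Fs_j$ with $\{h,\chi\}=\lambda([F]_0-F)$. So Lemma \ref{lem:iter}
applies to \eqref{six}, with $\As_j=\Fs_j$ and $F^\natural=[F]_0$. It gives
\[
H\circ\tau=Z+R,\qquad Z=h+\lambda\sum_{j=1}^{n-1}[G_j]_0,\qquad
R=\Os(\theta^n).
\]
The function $Z$ is real, and $Z-Z_2$ is a polynomial in $I$ with bounded
coefficients divided by a power of $\Pi(I)$. So $Z$ is an analytic function of
the actions. On $D_1$ we have
$\|X_R\|_s\le C\eps\theta^n\le\eps^{1+n/2}=\eps^{2r+4}$.

The map $\tau$ is a composition of flows, and the reverse flows give its
inverse. Both maps are holomorphic and symplectic, and preserve real points. By
\eqref{flow}, for any fixed $\sigma<\sigma'$,
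\begin{equation}\label{tau}
\tau^{\pm1}(D_\sigma)\subset D_{\sigma'},\qquad
\sup_{z\in D_\sigma}\|\tau^{\pm1}(z)-z\|_s\le C\theta\eps=C\eps^{1.58}.
\end{equation}
Hence $\Oc_\eps:=\tau(\Cc_\eps)$ is the set of real $u\in D_2$ such that
$\tau^{-1}(u)\in D_1$. It is open and lies in $B_s(0,2\eps)$. It contains the
real points of $D_{0.9}$, and in particular $\Vc_\eps$. Finally
$C\eps^{1.58}\le\eps^{3/2}$. \qed

\section{Dynamical consequences}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
By Lemma \ref{lem:poly}, the vector field of $H-Z_2$ is bounded and holomorphic,
hence Lipschitz, near the origin. Duhamel's formula gives a unique local
solution $u(t)$, continuous in $\ell^1_s$ and $C^1$ in $\ell^1_0$, which can be
continued as long as it stays in $B_s(0,\eps)$.

Since $\eps^{3/2}=o(\gamma\eps)$, Lemma \ref{lem:path}(ii) gives
$u(0)\in D_{0.6}$. Consider the largest interval of times $|t|\le\eps^{-2r-2}$,
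containing $0$, on which $u(t)$ exists and lies in $D_{0.9}$. On this interval
put $v(t)=\tau^{-1}(u(t))\in\Cc_\eps$. By \eqref{tau}, $v(0)\in D_{0.65}$.

We first justify the equation for $v$. The function $f=\xi_a\circ\tau^{-1}$ is
regular, with $X_f=(\dd\tau(X_{\xi_a}))\circ\tau^{-1}$. So
$\dd f=\omega(X_f,\cdot)$ is continuous with values in the dual of
$\ell^1_0\times\ell^1_0$, and the chain rule applies to $v_a(t)=f(u(t))$. It
gives
\[
\dot v_a=\omega(X_f,X_H)(u)=-\dd H(u)X_f(u)=-\dd(H\circ\tau)(v)X_{\xi_a},
\]
that is, $i\dot v_a=(\partial_{I_a}Z)\,v_a+\partial_{\eta_a}R(v)$. The factor
$\partial_{I_a}Z$ is real, so it does not affect $|v_a|$. Integrating and
summing over $a$, we get
\begin{equation}\label{drift}
\sum_a\jap a^s\big||v_a(t)|-|v_a(0)|\big|\le|t|\sup_{\Cc_\eps}\|X_R\|_s
\le|t|\,\eps^{2r+4}\le\eps^2.
\end{equation}
Thus $v(t)$ is within $\eps^2=o(\gamma\eps)$ of a rotation of $v(0)$. By Lemma
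\ref{lem:path}(ii), $v(t)\in D_{0.7}$, and so $u(t)\in D_{0.8}$. As
$\overline{D_{0.8}}\subset D_{0.9}$, our interval is the whole of
$|t|\le\eps^{-2r-2}$, and $u(t)\in\Oc_\eps$ on it.

By \eqref{tau} and \eqref{drift},
\[
\jap a^s\big||u_a(t)|-|u_a(0)|\big|\le C\eps^{1.58}+\eps^2\le\eps^{3/2}.
\]
Multiplying by $\jap a^s(|u_a(t)|+|u_a(0)|)\le2\eps$ gives \eqref{actions}.

Finally, choose radii $\rho_a>0$ with
$\sum_a\jap a^s\big|\rho_a-|v_a(0)|\big|\le\eps^{2r+4}$. The full dimensional
torus $\mathcal T=\{v:|v_a|=\rho_a\text{ for all }a\}$ lies in $D_{0.7}$, and we
set $\mathcal T_0=\tau(\mathcal T)$. By \eqref{drift}, $v(t)$ is joined to
$\mathcal T$ by a segment of length at most $(1+|t|)\eps^{2r+4}\le2\eps^2$,
which therefore lies in $D_1$. On $D_1$, Cauchy's inequality, \eqref{tau} and
Lemma \ref{lem:path}(ii) give $\|\dd\tau-\mathrm{Id}\|\le C\theta/\gamma\le1$.
This proves \eqref{torus}.
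\end{proof}

\end{document}
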